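# Cones of Hilbert functions over arbitrary standard graded algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij and Smith described the cone of Hilbert functions of modules generated in degree zero over a polynomial ring, and asked for the analogue over the coordinate ring of a projective variety. We give such an analogue for every standard graded algebra R. In large degrees we determine the defining inequalities and all extreme rays, in terms of the Harder–Narasimhan filtration of the structure sheaf of Proj R. The whole cone is a finite sum of explicit cones of this kind. The Boij–Smith inequalities hold in all large degrees exactly when the structure sheaf is Gieseker semistable, and they hold in every degree for complete intersections in any characteristic. The main tool is that a semistable sheaf gives a semistable Kronecker module in any two *consecutive* large degrees.

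## 1. Introduction

Let $S=\Bbbk[x_0,\dots,x_N]$ be standard graded. Let $R=S/\mathfrak a$ be a nonzero graded quotient, with homogeneous maximal ideal $\mathfrak m$. All modules are finitely generated and graded, and $h_M(j)=\dim_\Bbbk M_j$. Let $C(R)\subset\mathbb R^{\mathbb N}$ be the closed convex cone, in the product topology, generated by the Hilbert functions of $R$-modules generated in degree zero.

The cone does not change when $\Bbbk$ is replaced by its algebraic closure. Indeed, a module over the closure is defined over a finite extension, and restriction of scalars multiplies its Hilbert function by a constant. We therefore take $\Bbbk$ algebraically closed, of any characteristic.

### 1.1. Previous results

Boij and Smith [BS, Theorem 1.1] proved that for $R=S$ the cone is cut out of the nonnegative sequences by

$$\frac{h(j)}{h_R(j)}\ \ge\ \frac{h(j+1)}{h_R(j+1)}\qquad(\mathrm{BS}_j)$$

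for $j\ge0$. Its extreme rays come from the modules $R/\mathfrak m^i$. In our topology one includes $i=\infty$, with $\mathfrak m^\infty=0$. They noted that $(\mathrm{BS}_j)$ can fail over other rings. They asked for the analogue over the coordinate ring of a projective variety, and how its hyperplanes and rays reflect the geometry.

The related results that I know concern special rings.

* Brinkmann and Merz [BM] treat $\Bbbk[x,y]$ with weights $(1,n)$. Bertone, Nguyen and Vorwerk [BNV] treat squarefree modules and exterior algebras.
* For quotients by powers of the variables, $(\mathrm{BS}_j)$ amounts to the normalized matching property of products of chains [An, Chapter 4].
* The recent preprints [O] prove the Eisenbud–Green–Harris conjecture in characteristic zero. Together with the preceding item, this gives $(\mathrm{BS}_j)$ for complete intersections in characteristic zero.

For general projective schemes, the closest result is due to Álvarez-Cónsul and King [AK, Theorem 4.1], following Simpson [Si]. For a semistable sheaf $E$ with Hilbert polynomial $P$ and a subspace $V\subset H^0(E(j))$, it gives

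$$\frac{\dim S_{m-j}V}{P(m)}\ \ge\ \frac{\dim V}{P(j)}\qquad\text{for } m\gg j\gg0 .$$

This compares only distant degrees. To determine the cone we need $m=j+1$.

### 1.2. New results

Semistability is in the sense of Gieseker. A sheaf $E$ is semistable if it is pure and no nonzero subsheaf has larger reduced Hilbert polynomial [HL, §1.2]. The reduced Hilbert polynomial is the Hilbert polynomial divided by the multiplicity.

Let $X=\operatorname{Proj}R$. Refining the filtration by dimension of support by Harder–Narasimhan filtrations gives a unique filtration

$$0=F_0\subset F_1\subset\dots\subset F_t=\mathcal O_X$$

with the following properties. The quotients $E_i=F_i/F_{i-1}$ are nonzero and semistable, their dimensions weakly increase, and within each dimension their reduced Hilbert polynomials strictly decrease.

Let $P_i$ be the Hilbert polynomial of $E_i$, and put $Q_i=P_{i+1}+\dots+P_t$. Let $\mathfrak b_i\subset R$ be the saturated ideal of $F_i$.

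For a large integer $b$, let $T(R,b)\subset\mathbb R^{\mathbb N}$ be the cone defined by the following conditions.

* **(T1)** $h(0)\ge0$, and $h(j)=h(0)h_R(j)$ for $j<b$.
* **(T2)** $0\le h(j)\le h(0)h_R(j)$ for $j\ge b$.
* **(T3)** For $j\ge b$ and $1\le i\le t$,
$$\frac{h(j)-h(0)Q_i(j)}{P_i(j)}\ \ge\ \frac{h(j+1)-h(0)Q_i(j+1)}{P_i(j+1)} .$$

A nondecreasing map $\sigma:\{b,b+1,\dots\}\to\{0,\dots,t\}$ defines an ideal $I_\sigma=\bigoplus_{j\ge b}(\mathfrak b_{\sigma(j)})_j$. Write $h_\sigma=h_{R/I_\sigma}$.

**Theorem A (large degrees).** Fix $S$. For every $a$ there is an integer $\beta(a)>a$ such that the following hold whenever $\mathfrak a$ is generated in degrees at most $a$ and $b\ge\beta(a)$.

1. Every $h\in C(R)$ satisfies (T2) and (T3).
2. $T(R,b)$ consists of the sums $\sum c_\sigma h_\sigma$ with $c_\sigma\ge0$ and $\sum c_\sigma<\infty$. In particular, $T(R,b)\subset C(R)$.
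3. The extreme rays of $T(R,b)$ are spanned by precisely those $h_\sigma$ for which $\sigma$ takes none of the values $1,\dots,t-1$ exactly once.
4. None of the inequalities (T3) is redundant.

Thus the projection of $C(R)$ to the coordinates $0,b,b+1,\dots$ is defined exactly by $h(0)\geq 0$, (T2) and (T3), and part 3 lists its extreme rays.

**Theorem B (all degrees).** For every $R$ there are finitely many graded quotient rings $R^{(1)},\dots,R^{(p)}$ of $R$, and integers $b_1,\dots,b_p$ to which Theorem A applies, such that

$$C(R)=T(R^{(1)},b_1)+\dots+T(R^{(p)},b_p).$$

Every extreme ray of $C(R)$ is therefore one of the rays in Theorem A(3) for one of these summands. In particular, the extreme rays, normalized by $h(0)=1$, have only finitely many Hilbert polynomials.

**Corollary C.** If $X\neq\emptyset$, the following are equivalent.

1. $\mathcal O_X$ is semistable.
2. $(\mathrm{BS}_j)$ holds on $C(R)$ for all large $j$.
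3. $(\mathrm{BS}_j)$ holds on $C(R)$ for infinitely many $j$.

These conditions hold whenever $R$ is a domain. When they hold, the projection in Theorem A is the simplicial cone generated by the modules $R/\mathfrak m^i$ with $b\le i\le\infty$.

The restriction to large degrees is necessary even for smooth rational curves (Example 5.2). For complete intersections it can be dropped.

**Theorem D.** Let $R$ be a complete intersection in any characteristic. Then $C(R)$ consists of the nonnegative sequences that vanish wherever $h_R$ does and satisfy $(\mathrm{BS}_j)$ whenever $h_R(j+1)\ne0$. Each such sequence is a unique nonnegative countable combination of the distinct functions $h_{R/\mathfrak m^i}$, $1\le i\le\infty$.

The case $R=S$ is the Boij–Smith theorem. In view of [O], I claim novelty for Theorem D only in positive characteristic.

Theorems A and B rest on the following result. By iteration, it extends the inequality of [AK] from $m\gg j$ to all $m>j$.

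**Theorem E.** Given $N$ and $P$, there is $j_0$ with the following property. If $E$ is a semistable sheaf on $\mathbb P^N$ with Hilbert polynomial $P$, if $j\ge j_0$, and if $0\neq V\subset H^0(E(j))$ is a subspace, then

$$\frac{\dim S_1V}{P(j+1)}\ \ge\ \frac{\dim V}{P(j)}.$$

Equality forces $V=H^0(F(j))$ for a subsheaf $F\subset E$ with the same reduced Hilbert polynomial as $E$.

To my knowledge, Theorems A, B and E and Corollary C are new in every characteristic. We do not make the thresholds explicit, and we do not decide which rays of the summands in Theorem B remain extreme in the sum.

### 1.3. Standard facts

* **(F1)** In a fixed graded free module over a polynomial ring, the graded submodules generated in bounded degrees have bounded Castelnuovo–Mumford regularity [CFN]. Hence they have only finitely many Hilbert functions.
* **(F2)** Semistable sheaves on $\mathbb P^N$ with a fixed Hilbert polynomial have bounded regularity [Si, La].
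* **(F3)** Semistability is preserved by field extension and is open in flat families [HL, 1.3.8 and 2.3.1].
* **(F4)** (Macaulay.) Each homogeneous ideal $I\subset S$ has the Hilbert function of a lex ideal $L$, and $\dim S_1L_j\le\dim S_1I_j$ for all $j$.

A module generated in degree zero has a filtration whose quotients are cyclic and generated in degree zero. Hence $C(R)$ is the closed convex cone generated by the functions $h_{R/I}$ with $I$ a proper homogeneous ideal.

## 2. Estimates in a polynomial ring

Let $A=\Bbbk[x_0,\dots,x_d]$. For real $x$ put

$$H_d(x)=\prod_{i=1}^d\frac{x+i}{i},$$

and write $H=H_d$. Thus $H(n)=\dim A_n$ for $n\in\mathbb N$. For $d\ge1$, the function $H_d$ is strictly increasing on $[-1,\infty)$, it vanishes at $-1$, and $H_d(x)=H_d(x-1)+H_{d-1}(x)$.

For a subspace $U\subset A_n^r$ and a nonzero form $g$, set

$$\delta(U)=\frac{\dim U}{H(n)},\qquad U:g=\{u\in A^r_{n-\deg g}: gu\in U\}.$$

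If $\bar U$ is the reduction of $U$ modulo a nonzero linear form $l$, then $\dim U=\dim\bar U+\dim(U:l)$.

"General" means in a dense open set. All our conditions on linear forms are constructible. So a condition that holds for successive general choices, in some order, holds for a general tuple.

The first lemma is a real-parameter form of the theorems of Macaulay and Green. The proof follows Green's induction [Gr].

**Lemma 2.1.** Let $d\ge1$, and let $0\ne U\subset A_n$ have dimension $H_d(x)$, where $0\le x\le n$. For general $l\in A_1$,

$$\dim\bar U\ge H_{d-1}(x),\qquad \dim(U:l)\le H_d(x-1),\qquad \dim A_1U\ge H_d(x+1).$$

*Proof.* The first two assertions are equivalent. We prove them by induction on $d$ and $n$.

For general $l$ we have $\bar U\ne0$, which settles $d=1$. They are also clear if $U:l=0$, in particular if $n=0$. Otherwise write $\dim(U:l)=H_d(y)$ and $\dim\bar U=H_{d-1}(z)$ with $y,z\ge0$. For a general pair $(l,l')$,

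$$(U:l)\bmod l'\ \subset\ (U\bmod l'):l .$$

By induction on $n$, the left side has dimension at least $H_{d-1}(y)$. By induction on $d$, the right side has dimension at most $H_{d-1}(z-1)$. So $y\le z-1$, and

$$H_d(x)=H_d(y)+H_{d-1}(z)\le H_d(z).$$

Thus $z\ge x$, as required.

The third assertion follows by induction on $d$:

$$\dim A_1U\ge\dim lU+\dim A_1\bar U\ge H_d(x)+H_{d-1}(x+1)=H_d(x+1).$$

For $d=1$ this uses $\dim A_1\bar U=1$. ∎

**Lemma 2.2.**

(a) Let $d\ge0$ and $U\subset A_n^r$. If $g$ is a product of at most $n$ general linear forms, then $\delta(U:g)\le\delta(U)$.

(b) Let $d\ge1$, and let $U\neq0$ be a subspace of a graded component of a torsion-free $A$-module. Then
$$\dim A_1U\ge\bigl(1+(\dim U)^{-1/d}\bigr)\dim U .$$

(c) Let $d\ge1$. There are $\varepsilon>0$ and $n_0$, depending only on $d$, with the following property. If $Z$ is an $A$-module generated in degree zero, $n\ge n_0$, and $\dim Z_n\le\varepsilon n^d$, then
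$$\dim Z_{n+1}\le\Bigl(1+\frac{d-1/2}{n}\Bigr)\dim Z_n .$$

*Proof.* The coordinate filtration of $A^r$ gives subspaces $\operatorname{gr}_iU\subset A_n$ whose dimensions sum to $\dim U$. They satisfy

$$\operatorname{gr}_i(U:l)\subset(\operatorname{gr}_iU):l,\qquad A_1\operatorname{gr}_iU\subset\operatorname{gr}_i(A_1U).$$

A torsion-free module embeds, after a shift, in some $A^r$. So for (a) and (b) we may assume $0\ne U\subset A_n$. For $d\geq1$ write $\dim U=H(x)$.

(a) It suffices to treat one linear form. The case $d=0$ is trivial. For $d\ge 1$, use Lemma 2.1 and

$$\frac{H(x-1)}{H(x)}=\frac{x}{x+d}\le\frac n{n+d}=\frac{H(n-1)}{H(n)}.$$

(b) Use Lemma 2.1, together with $H(x+1)/H(x)=1+d/(x+1)$ and $H(x)\ge((x+1)/d)^d$.

(c) Filtering by cyclic modules, we may assume $Z=A/I$. We may also assume $Z_n\ne0$. If $\varepsilon$ is small and $n$ is large, then $\dim I_n=H(x)$ with $(1-\frac1{4d})n\le x<n$. By Lemma 2.1 and Cauchy's mean value theorem, there is $\xi\in[x,n]$ with

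$$\frac{\dim Z_{n+1}-\dim Z_n}{\dim Z_n}\le\frac{H_{d-1}(n+1)-H_{d-1}(x+1)}{H_d(n)-H_d(x)}=\frac{H_{d-1}'(\xi+1)}{H_d'(\xi)}=\frac{d-1}{\xi}+O(n^{-2}).$$

Since $(d-1)/(1-\frac1{4d})\le d-\frac34$, the claim follows. ∎

## 3. Proof of Theorem E

Let $d=\deg P$. If $d=0$, choose a linear form $l$ vanishing nowhere on $\operatorname{Supp}E$. Then $\dim S_1V\ge\dim lV=\dim V$. Equality means that $V$ is stable under all the functions $x_i/l$, so it is the space of sections of a subsheaf. Assume from now on that $d\ge1$.

We take a subspace $V$ of minimal growth. Steps 1–4 show that it nearly fills the space of sections of a subsheaf. Step 5 bounds that subsheaf uniformly, and Step 6 applies semistability.

### Setup

Choose coordinates so that $x_0,\dots,x_d$ have no common zero on $\operatorname{Supp}E$. Let $A=\Bbbk[x_0,\dots,x_d]$, with fraction field $K$. Write $P(j)=rj^d/d!+\cdots$.

By (F2), $E$ is $m_0$-regular for some $m_0$ depending only on $N$ and $P$. Put

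$$M=\bigoplus_{i\ge m_0}H^0(E(i)).$$

This is a finite $A$-module of rank $r$, and it is torsion-free because $E$ is pure. It has regularity $m_0$. So it has a linear presentation over $A$ with $P(m_0)$ generators, all of degree $m_0$.

The presentation matrix has rank $P(m_0)-r$. By Cramer's rule, its left kernel contains $r$ independent vectors whose entries are forms of degree $P(m_0)-r$. They define an $A$-linear embedding $M\subset A^r$ with

$$M_i\subset A^r_{i+c},\qquad c=P(m_0)-r-m_0 .$$

The action of $S$ on $M$ extends to a $K$-linear action on $M\otimes_AK=K^r$.

Put $n=j+c$. All asymptotic notation refers to $j\to\infty$, and **all estimates depend only on $N$ and $P$**. We have

$$\lambda:=\frac{P(j+1)}{P(j)}=1+\frac dn+O(n^{-2}),\qquad \frac{H(n+1)}{H(n)}=1+\frac dn+O(n^{-2}).\tag{1}$$

A $K$-subspace $\Psi\subset K^r$ projects injectively to some $\dim_K\Psi$ of the coordinates. Therefore

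$$\dim(\Psi\cap A_i^r)\le(\dim_K\Psi)\,H(i).\tag{2}$$

Let $\kappa$ be the minimum of $\dim S_1V/\dim V$ over nonzero subspaces $V\subset M_j$. Taking $V=M_j$ shows that $\kappa\le\lambda$. Let $V$ be any minimizer, and put

$$W=S_1V\subset A^r_{n+1},\qquad \rho=\delta(V)\le r.$$

It suffices to prove that $\kappa=\lambda$ and that $V$ has the form stated in the theorem.

### Step 1. For every $m$ we have $\dim S_mV\le\kappa^m\dim V$.

This is Petridis's proof of Plünnecke's inequality [Pe], in a linear form like that of [Le].

Let $c_1,\dots,c_p$ be a basis of $S_m$, and put

$$V_i=\{v\in V: c_iv\in c_1V+\dots+c_{i-1}V\}.$$

Then $\dim S_mV=\sum_i(\dim V-\dim V_i)$. Moreover $c_iS_1V_i\subset c_1W+\dots+c_{i-1}W$. By minimality of $\kappa$,

$$\dim S_{m+1}V=\dim S_mW\le\sum_i(\dim W-\dim S_1V_i)\le\kappa\sum_i(\dim V-\dim V_i)=\kappa\dim S_mV .$$

### Step 2. Descent to a much smaller degree.

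Put $\nu=\lceil n^{1-1/(2d)}\rceil$ and $a=n-\nu$. We claim that if $g=l_1\cdots l_a$ is a product of general linear forms of $A$, then

$$\delta(V:g)\ge\rho-o(1).\tag{3}$$

Let a bar denote reduction modulo a nonzero $l\in A_1$. Multiplication by another linear form embeds $\bar V$ in $\bar W$. Since $lV\subset W$, we get

$$\dim\bar V\le\dim W-\dim V\le(\lambda-1)\rho H(n).$$

Now $H_{d-1}(n)=\frac d{n+d}H(n)$. So by (1), the density of $\bar V$ over $A/(l)$ satisfies $\delta(\bar V)\le\rho+C/n$ for a constant $C$.

Let $V^{(i)}=V:l_1\cdots l_i$, and reduce modulo $l=l_{i+1}$. The reduction of $V^{(i)}$ lies in $\bar V:\bar l_1\cdots\bar l_i$. Lemma 2.2(a), applied over $A/(l)$, gives

$$\dim V^{(i)}-\dim V^{(i+1)}\le(\rho+C/n)\,H_{d-1}(n-i).$$

Summing over $0\le i<a$ yields

$$\dim(V:g)\ge\rho H(n)-(\rho+C/n)\bigl(H(n)-H(\nu)\bigr)\ge\rho H(\nu)-CH(n)/n .$$

Since $H(n)/(nH(\nu))=O(n^{-1/2})$, this proves (3).

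### Step 3. There is a $K$-subspace $\Phi\subset K^r$, spanned by homogeneous vectors, such that

$$s:=\dim_K\Phi=\rho+o(1),\qquad\delta(V\cap\Phi)\ge\rho-o(1).\tag{4}$$

Put $m=\lceil n^{1-1/(4d)}\rceil$, so that $\nu=o(m)$ and $m=o(n)$. By Step 1,

$$\delta(A_mW)\le\lambda^{m+1}\rho=\rho+o(1).$$

Let $f$ be a product of $a+1$ general linear forms. Let $s'$ be the dimension of the $K$-span of $W:f\subset A_\nu^r$. Since $A_m(W:f)\subset(A_mW):f$, Lemma 2.2(a) gives

$$s'H(m)\le\dim A_m(W:f)\le(\rho+o(1))\,H(m+\nu).$$

Hence $s'\le\rho+o(1)$.

If $g$ is obtained from $f$ by deleting one factor, then $V:g\subset W:f$. By (2) and (3), the $K$-span of $V:g$ has dimension at least $\rho-o(1)$. Dimensions are integers, so for large $j$ the spaces $V:g$ and $W:f$ have the same $K$-span.

Now take general $l_1,\dots,l_{2a}$, and apply this to each block of $a+1$ consecutive forms. It follows that $V:l_1\cdots l_a$ and $V:l_{a+1}\cdots l_{2a}$ have the same $K$-span. Fix the last $a$ forms and call this span $\Phi$. Its dimension is $\rho+o(1)$.

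For a general product $g$ of $a$ linear forms we now have $V:g\subset\Phi$, and therefore $(V\cap\Phi):g=V:g$. Lemma 2.2(a) and (3) give $\delta(V\cap\Phi)\ge\rho-o(1)$.

### Step 4. The space $\Phi$ is $S$-stable and contains $V$.

Put $V'=V\cap\Phi$. Suppose that $x\Phi\not\subset\Phi$ for some $x\in S_1$. The kernel of the $K$-linear map $x:\Phi\to K^r/\Phi$ then has dimension at most $s-1$. By (2) and (4), the image of $xV'$ in $K^r/\Phi$ has $\Bbbk$-dimension at least $(1-o(1))H(n)$. Also $x_0V'\subset W\cap\Phi$. Hence

$$\dim W\ge(s+1-o(1))H(n).$$

This contradicts $\dim W\le\lambda\dim V=(s+o(1))H(n)$. So $\Phi$ is $S$-stable.

Let $V''$ be the image of $V$ in the torsion-free graded module $A^r/(A^r\cap\Phi)$. By (4), $\dim V''=o(n^d)$. Since $S_1V'\subset W\cap\Phi$, minimality of $\kappa$ gives

$$\dim A_1V''\le\dim W-\dim S_1V'\le\kappa\dim V''.$$

If $V''\ne0$, Lemma 2.2(b) yields $(\dim V'')^{-1/d}\le\kappa-1=O(1/n)$. This is impossible for large $j$. Thus $V\subset\Phi$, and in particular $s\ge1$.

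### Step 5. The space $\Phi$ has equations of bounded degree.

Renumber the coordinates so that the projection $\pi:\Phi\to K^s$ to the first $s$ of them is an isomorphism. By (4), the subspace $\pi V\subset A_n^s$ has codimension $q=o(n^d)$.

Put $\mu=1+(d-\frac12)/n$. Lemma 2.2(c), applied to $A^s/(A\cdot\pi V)$, gives

$$sH(n+1)-\mu q\le\dim A_1V\le\lambda\bigl(sH(n)-q\bigr).$$

By (1), $(\lambda-\mu)q\le s\bigl(\lambda H(n)-H(n+1)\bigr)=O(n^{d-2})$. Since $\lambda-\mu\sim1/(2n)$, we obtain

$$q=O(n^{d-1}).\tag{5}$$

The space $\Phi$ is a graph and is spanned by homogeneous vectors. So it is defined by one equation

$$Dy_i=p_1y_1+\dots+p_sy_s$$

for each $i>s$. Here $D\ne0$, and $D,p_1,\dots,p_s$ are forms of one degree $e$ with no common factor. We claim that $e=O(1)$.

Assume $e>0$. A general $\Bbbk$-linear combination $p$ of $p_1,\dots,p_s$ is coprime to $D$. The map

$$A_n^s\to(A/(D))_{n+e},\qquad y\mapsto p_1y_1+\dots+p_sy_s,$$

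kills $\pi V$, and its image contains $p\cdot(A/(D))_n$. Therefore

$$q\ge\dim(A/(D))_n=\sum_{k=0}^{\min(e-1,n)}H_{d-1}(n-k)\ge\min(e,n/2)\,H_{d-1}(n/2).$$

Together with (5), this proves the claim.

Let $G=M\cap\Phi$. By Step 4 it is a graded $S$-submodule of $M$, and $V\subset G_j$. The equations of $\Phi$ embed $M/G$ in $A^{r-s}$, with a bounded shift of degrees, as a submodule generated in bounded degree. By (F1), $M/G$ has bounded regularity and its Hilbert polynomial lies in a finite set. The same then holds for $G$.

So $G$ has regularity at most some $m_1$ as an $A$-module, and the subsheaf $F\subset E$ defined by $G$ has its Hilbert polynomial $P_F$ in a finite set. Both $m_1$ and this set depend only on $N$ and $P$. For $i>m_1$ we have $G_i=H^0(F(i))$ and $\dim G_i=P_F(i)$.

### Step 6. Conclusion.

The rational function $P_F/P$ tends to $s/r$. By semistability it is at most $s/r$ for large arguments. So it is either constant or eventually strictly increasing. Only finitely many polynomials $P_F$ occur, so for large $j$,

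$$P_F(j+1)\ge\lambda P_F(j),\quad\text{with equality only if }P_F/P\text{ is constant.}\tag{6}$$

Let $q'=\dim G_j/V$. By (2) and (5), $q'\le q=O(n^{d-1})$. The $A$-module $G_{\ge m_1}/AV$ is generated in degree $m_1$. After a shift, Lemma 2.2(c) gives

$$P_F(j+1)-\dim A_1V\le\mu'q',\qquad\text{where }\mu'=1+\frac{d-1/2}{j-m_1}<\lambda .$$

Combining this with (6), we get

$$\kappa\dim V\ge\dim A_1V\ge\lambda P_F(j)-\mu'q'=\lambda\dim V+(\lambda-\mu')q'.$$

Since $\kappa\le\lambda$, it follows that $\kappa=\lambda$, that $q'=0$, and that equality holds in (6). Thus $V=H^0(F(j))$ and $P_F$ is proportional to $P$. ∎

## 4. The cones

### 4.1. The threshold

**Lemma 4.1.** As $\mathfrak a\subset S$ ranges over the proper ideals generated in degrees at most $a$, only finitely many tuples $(h_R;P_1,\dots,P_t)$ occur.

*Proof.* For $h_R$ this is (F1). The schemes $X$ are the fibres of a family over an affine space that parametrizes tuples of generators.

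Let $Y$ be an integral locally closed subvariety of this space. Take the filtration of §1.2 on the fibre over the generic point of $Y$. By generic flatness and (F3), it extends over a dense open subset of $Y$ to a filtration whose quotients are flat with semistable fibres. There it restricts to the filtration of §1.2 on each fibre, and the $P_i$ are constant. Noetherian induction finishes the proof. ∎

Put $\lambda_i(j)=P_i(j+1)/P_i(j)$. The rational function $P_i/P_{i+1}$ approaches its finite limit strictly from above, so it is eventually strictly decreasing. That is, $\lambda_i(j)<\lambda_{i+1}(j)$ for large $j$.

By Lemma 4.1, (F1), (F2) and Theorem E, we can choose $\beta(a)>a$ so that the following hold for all these rings and all $j\ge\beta(a)$:

* $R_j=H^0(\mathcal O_X(j))$;
* each $E_i$ is $j$-regular, $P_i(j)>0$, and Theorem E applies to $E_i$ in degree $j$;
* $\lambda_1(j)<\dots<\lambda_t(j)$.

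In these degrees $(\mathfrak b_i)_j=H^0(F_i(j))$. This space has codimension $Q_i(j)$ in $R_j$, and $(\mathfrak b_i/\mathfrak b_{i-1})_j=H^0(E_i(j))$.

### 4.2. Proof of Theorem A

**Part 1.** It suffices to treat $h=h_{R/I}$ with $I$ proper. Condition (T2) is clear.

For $j\ge b$, the ideals $\mathfrak b_i$ induce a filtration of $I_j$ with quotients $\operatorname{gr}_iI_j\subset H^0(E_i(j))$. Let $w_i(j)\in[0,P_i(j)]$ be the codimension of $\operatorname{gr}_iI_j$. Then $h(j)=\sum_iw_i(j)$.

Since $S_1\operatorname{gr}_iI_j\subset\operatorname{gr}_iI_{j+1}$, Theorem E gives $w_i(j+1)\le\lambda_iw_i(j)$, where $\lambda_i=\lambda_i(j)$. Hence for each $k$,

$$h(j+1)-\lambda_kh(j)\le\sum_i(\lambda_i-\lambda_k)w_i(j)\le\sum_{i>k}(\lambda_i-\lambda_k)P_i(j)=Q_k(j+1)-\lambda_kQ_k(j).\tag{7}$$

This is (T3) with index $k$.

**Part 2.** Each sum $\sum c_\sigma h_\sigma$ lies in $C(R)$ and satisfies (T1). By part 1 it lies in $T(R,b)$.

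Conversely, let $0\ne h\in T(R,b)$. Then $h(0)>0$, and we normalize so that $h(0)=1$. Define $Q_z$ for real $z\in[0,t]$ by

$$Q_{i-y}=Q_i+yP_i\qquad(1\le i\le t,\ 0\le y\le1).$$

For $j\ge b$, the number $Q_z(j)$ decreases strictly from $h_R(j)$ to $0$ as $z$ goes from $0$ to $t$. By (T2) there is a unique $z(j)$ with $h(j)=Q_{z(j)}(j)$.

If $z(j)=i-y$ with $0\le y\le 1$, then (T3) with index $i$ says that $h(j+1)\le Q_{z(j)}(j+1)$. So $z$ is nondecreasing.

For $u\in[0,1)$ put $\sigma_u(j)=\lfloor z(j)+u\rfloor$. Each $\sigma_u$ is nondecreasing, and coordinate by coordinate

$$h=\int_0^1h_{\sigma_u}\,du .\tag{8}$$

There are only countably many nondecreasing maps $\sigma$, and each set $\{u:\sigma_u=\sigma\}$ is an interval. So (8) is a countable convex combination of the $h_\sigma$.

Formula (8) also shows that every nondecreasing $z:\{b,b+1,\dots\}\to[0,t]$ comes from an element of $T(R,b)$ with $h(0)=1$.

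**Part 3.** By part 2, every extreme ray is spanned by some $h_\sigma$.

Suppose that $\sigma$ takes a value $i$ with $0<i<t$ only at $j$. We can move this one value slightly in either direction and keep the sequence nondecreasing. This changes only the coordinate $h(j)$, so $h_\sigma$ is not extreme.

Now suppose that no such value exists. Write $h_\sigma$ as a proper convex combination of $h',h''\in T(R,b)$ with $h'(0)=h''(0)=1$. Every inequality that is tight at $h_\sigma$ is tight at $h'$.

* If $\sigma(j)\in\{0,t\}$, then one side of (T2) is tight, and it determines $h'(j)$.
* If $\sigma(j)=\sigma(j+1)=i$ with $0<i<t$, then (T3) is tight for both indices $i$ and $i+1$. Since $\lambda_i(j)\ne\lambda_{i+1}(j)$, these two equations determine $h'(j)$ and $h'(j+1)$.

These cases cover all degrees at least $b$. Hence $h'=h_\sigma$, and $h_\sigma$ is extreme.

**Part 4.** Fix $i$ and $j$, and consider the element with $z\equiv i-\frac12$. It equals $\sum_k w_k$ in degrees at least $b$, where $w_k=0$ for $k<i$, $w_i=P_i/2$, and $w_k=P_k$ for $k>i$. The second inequality in (7) is then strict for every $k\ne i$.

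Decrease $z$ by a small constant in all degrees greater than $j$. The resulting sequence violates (T3) for the pair $(i,j)$ and satisfies every other condition. ∎

### 4.3. Proof of Theorem B

Choose $a_0\geq1$ such that $\mathfrak a$ is generated in degrees at most $a_0$, and put $a_{i+1}=\beta(a_i)$. We need a claim in the spirit of Seidenberg's bound on ascending chains [Se].

*Claim.* There is $\ell$ such that every homogeneous ideal of $S$ has, for some $i<\ell$, no minimal generator with degree in $(a_i,a_{i+1}]$.

Suppose not. Then for every $\ell$ some ideal has a minimal generator in each of the first $\ell$ intervals. By (F4), so does its lex ideal. Each graded component of a lex ideal has only finitely many possibilities. A diagonal argument therefore gives a subsequence of these lex ideals that stabilizes in every degree. Its limit is an ideal with a minimal generator in every interval. This contradicts Hilbert's basis theorem and proves the claim.

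Let $I\supset\mathfrak a$ be a proper homogeneous ideal of $S$, and take $i<\ell$ as in the claim. Let $J$ be generated by the elements of $I$ of degree at most $a_i$. Then $\mathfrak a\subset J\subset I$, and $J$ agrees with $I$ up to degree $a_{i+1}$. Theorem A, applied to $S/J$, gives

$$h_{S/I}\in T(S/J,a_{i+1})\subset C(S/J)\subset C(R).$$

By Lemma 4.1, only finitely many distinct cones $T(S/J,a_{i+1})$ arise as $I$ varies. Their sum lies in $C(R)$ and contains every $h_{S/I}$.

The slice $h(0)=1$ of each summand is compact and convex. The slice of the sum is the convex hull of finitely many such sets, so it is compact. Hence the sum is closed, and it equals $C(R)$.

Finally, an extreme ray of a finite sum of cones is an extreme ray of one of the summands. The Hilbert polynomial of $h_\sigma$ is one of the polynomials $Q_i$ of that summand. ∎

### 4.4. Proof of Corollary C

If $\mathcal O_X$ is semistable, then $t=1$. In this case (T3) is $(\mathrm{BS}_j)$, and the ideals $I_\sigma$ are the powers $\mathfrak m^i$ with $b\le i\le\infty$.

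If $t\ge2$, put $h=h_{R/\mathfrak b_{t-1}}$. For every large $j$,

$$\frac{h(j+1)}{h(j)}=\lambda_t(j)>\frac{\sum_i\lambda_i(j)P_i(j)}{\sum_iP_i(j)}=\frac{h_R(j+1)}{h_R(j)},$$

so $(\mathrm{BS}_j)$ fails.

If $X$ is integral, every nonzero ideal sheaf has the same multiplicity as $\mathcal O_X$, and its Hilbert polynomial is no larger. So $\mathcal O_X$ is semistable. ∎

## 5. Low degrees

The next lemma is the generalized Clifford algebra construction of Backelin and Herzog [BH]. Commuting forms with noncommutative coefficients also underlie [O]. Matrix coefficients suffice here, because multiplying a Hilbert function by a constant does not change its ray.

**Lemma 5.1.** For every form $f\in S$ of degree $e\ge1$ there is a square matrix $Y$ of linear forms with $Y^e=f\cdot\mathrm{Id}$.

*Proof.* For a product of $e$ linear forms, take the cyclic $e\times e$ matrix with these forms as its nonzero entries. It remains to treat sums.

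Suppose that $Y^e=f\cdot\mathrm{Id}$ and $(Y')^e=f'\cdot\mathrm{Id}$. Let $\zeta\in\Bbbk$ be a root of the $e$-th cyclotomic polynomial. Let $\Gamma=\operatorname{diag}(1,\zeta,\dots,\zeta^{e-1})$, and let $\Pi$ be the cyclic shift matrix, so that $\Gamma\Pi=\zeta\Pi\Gamma$ and $\Gamma^e=\Pi^e=\mathrm{Id}$. The two summands of

$$Y\otimes1\otimes\Gamma+1\otimes Y'\otimes\Pi$$

commute up to the factor $\zeta$. For $0<i<e$, the Gaussian binomial coefficient $\binom ei_q$ is divisible in $\mathbb Z[q]$ by the $e$-th cyclotomic polynomial. By the $q$-binomial theorem, the $e$-th power of this matrix is $(f+f')\cdot\mathrm{Id}$ in every characteristic. ∎

**Proof of Theorem D.** Fix $j$, and let $M$ be an $R$-module generated in degree zero. Dividing $R$ and $M$ by general forms of degree greater than $j+1$ does not affect $(\mathrm{BS}_j)$. So we may assume that $R=S/(f_0,\dots,f_N)$, where the $f_i$ form a regular sequence of degrees $e_i$.

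Place the matrices of Lemma 5.1 in different tensor factors. This gives commuting $w\times w$ matrices $Y_i$ of linear forms with $Y_i^{e_i}=f_i\cdot\mathrm{Id}$. They make $S^w$ a graded module over the standard graded ring $B=\Bbbk[y_0,\dots,y_N]$.

This module is finite, and $y_0^{e_0},\dots,y_N^{e_N}$ is a regular sequence on it. So it is free over $B$. Comparing Hilbert series shows that it has a basis in degree zero.

It follows that $M^w=M\otimes_SS^w$ is a module generated in degree zero over $B'=B/(y_0^{e_0},\dots,y_N^{e_N})$. Since $h_{B'}=h_R$, it suffices to prove $(\mathrm{BS}_j)$ over $B'$.

Passing to cyclic modules and then to initial ideals reduces this to the following statement. If $\mathcal A$ is a set of nonzero monomials of degree $j$ in $B'$, and $\nabla\mathcal A$ is the set of their nonzero monomial multiples of degree $j+1$, then

$$|\nabla\mathcal A|\;h_{B'}(j)\ \ge\ |\mathcal A|\;h_{B'}(j+1).$$

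This is the normalized matching property of a product of chains [An, Chapter 4].

Conversely, return to the original $R$, and let $h$ satisfy the stated conditions. Put $u_j=h(j)/h_R(j)$, with $u_j=0$ when $h_R(j)=0$. The sequence $u_j$ is nonnegative and nonincreasing, and

$$h=\sum_{i\ge1}(u_{i-1}-u_i)\,h_{R/\mathfrak m^i}+\bigl(\lim_j u_j\bigr)\,h_R\ \in\ C(R).$$

Dividing by $h_R$ and taking successive differences shows that the coefficients of the distinct functions are unique. ∎

**Example 5.2.** *For every $j\ge2$, the inequality $(\mathrm{BS}_j)$ fails over the coordinate ring of some smooth rational curve.*

Put $\gamma=j+2$. For a large integer $L$, put $u=L+j\gamma+1$ and $e=u+\gamma$. Let $R$ be generated, in degree one, by the monomials $x^{e-k}y^k$ with

$$k\in\{0,1,\dots,L\}\cup\{u,\,e-1,\,e\}.$$

The exponents $0,1,e-1,e$ all occur, so $\operatorname{Proj}R\cong\mathbb P^1$. Let $I$ be generated by the first $L+1$ of these monomials, and let $1\le i\le j+1$.

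Monomials in $I_i$ have $y$-exponent at most $L+(i-1)e$, which is less than $iu$. Products of $i$ of the last three generators have $y$-exponents $iu+\alpha\gamma-\alpha'$ with $0\le\alpha'\le\alpha\le i$. These exponents are distinct and at least $iu$. Hence $h_{R/I}(i)=\binom{i+2}2$.

On the other hand, $iL+1\le h_R(i)\le ie+1$. So as $L\to\infty$,

$$\frac{h_R(j+1)}{h_R(j)}\longrightarrow\frac{j+1}{j}<\frac{j+3}{j+1}=\frac{h_{R/I}(j+1)}{h_{R/I}(j)} .$$

Thus the threshold in Corollary C cannot be bounded in terms of the abstract variety $X$ alone.
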